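\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf LAMN property and efficiency bounds for the jump parameters of L\'evy driven stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
A diffusion with stable-like jumps of index $\alpha$ is observed at times $i/n$ in $[0,1]$. We prove the LAMN Property for joint perturbations of its diffusion matrix and its jump kernel. The result holds in any dimension and for every $\alpha\in(0,2)$, with asymmetric jumps, a H\"older diffusion matrix and a measurable drift. It extends the LAN Property obtained by Bayraktar and Cl\'ement for the sum of a Brownian Motion and one symmetric stable process. For stochastic equations with locally stable noise, we derive convolution and minimax bounds, and we prove their conjecture that the quasi-likelihood estimator is efficient. For superpositions of skewed stable processes with two-sided jumps, we obtain the optimal rates conjectured by Mies. The proofs rest on a parametrix expansion of the transition density with small relative error.

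\noindent
\textbf{MSC 2020}. 62M05; 62F12; 60G52; 60J35.

\noindent
\textbf{Key words}: asymptotic efficiency; jump activity; jump diffusion; LAMN property; parametrix.

\section{Introduction}

When a process with a Brownian component is sampled with step $1/n$, jumps smaller than a constant times $\sqrt{\ln(n)/n}$ are hidden by the Brownian increments. This limits the accuracy with which the intensity and the activity index of the small jumps can be estimated. The purpose of this paper is to determine that limit, constants included, when the coefficients depend on the state.

The appropriate notion is Local Asymptotic Mixed Normality (LAMN), see Jeganathan \cite{Jeg} and H\"opfner \cite{Hop}. A sequence of models $(\PP_n^\theta)$ has this property at $\theta_0$, with rate $u_n$, if for $h_n\to h$
$$
\ln\frac{d\PP_n^{\theta_0+u_nh_n}}{d\PP_n^{\theta_0}}=h^T\Delta_n-\frac12h^TI_nh+o_{\PP}(1),\qquad(\Delta_n,I_n)\Longrightarrow(I^{1/2}\mathcal N,I)
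$$
under $\PP_n^{\theta_0}$. Here $I$ is a random positive definite matrix and $\mathcal N$ is an independent standard Gaussian vector. The LAN Property is the case where $I$ is deterministic. The convolution and minimax theorems then show that $I^{-1/2}\mathcal N$ is the best possible limit law of a normalized estimation error.

For the jump activity in the presence of a Brownian Motion, lower bounds have so far been computed in L\'evy models. A\"it-Sahalia and Jacod \cite{AJ12} found the diagonal entries of the Fisher information for symmetric stable components. Following the estimators of A\"it-Sahalia and Jacod \cite{AJ09} and Bull \cite{Bull}, Mies \cite{Mies} built a moment estimator for a superposition of skewed stable processes and conjectured that its rates are optimal. Bayraktar and Cl\'ement \cite{BC} then proved the LAN Property for $\sigma B_t+\delta S_t^\alpha$, where $S^\alpha$ is symmetric stable. As in the pure-jump case (Brouste and Masuda \cite{BM}), the rate is not diagonal. For $\theta=(\sigma,\delta,\alpha)$ it reads
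\begin{equation}\label{un}
u_n=\begin{pmatrix}n^{-1/2}&0&0\\0&r_n^{\alpha/2}&\frac{\delta}{\alpha}r_n^{\alpha/2}\ln r_n\\0&0&r_n^{\alpha/2}\end{pmatrix},\qquad r_n=\sqrt{\frac{\ln n}{n}}.
\end{equation}
The same authors studied the equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+a(X_t,\sigma)dB_t+\delta c(X_{t-})dL_t^\alpha,\qquad X_0=x_0,
\end{equation}
with $L^\alpha$ locally stable. They showed that a quasi-likelihood estimator is asymptotically mixed normal with rate $u_n$. They gave no lower bound for \eqref{sde}, and left the efficiency of the estimator as a conjecture \cite[Remark 3.1]{BC}.

To our knowledge, the available likelihood expansions for stochastic equations do not cover \eqref{sde}. They concern diffusions (Gobet \cite{Gobet}), jumps of finite activity (Ogihara and Uehara \cite{OU}), or pure-jump equations (Cl\'ement, Gloter and Nguyen \cite{CGN}, Kawamo and Masuda \cite{KM}). In the pure-jump case, Cl\'ement \cite{Cl} approximates the sample in total variation by an Euler-type scheme. She points out that this fails for Brownian noise, where the squared Hellinger error of one step is of order $1/n$.

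We work with the exact transition density and obtain the following results.
\begin{itemize}
\item Theorem \ref{T:gen} gives the LAMN expansion for jump diffusions in $\R^d$, along an infinite-dimensional class of perturbations. The central sequence is an explicit threshold statistic.
\item Corollary \ref{C:levy} gives the LAN Property for a Brownian Motion plus any number of skewed stable components.
\item Theorem \ref{T:sde} gives the LAMN Property for \eqref{sde}, under weaker assumptions than those of \cite{BC}. Theorem \ref{T:eff} proves the conjecture of \cite{BC}.
\end{itemize}

The main tool is Levi's parametrix. Perturbation series were used by Wang \cite{Wang} and by Chen, Hu, Xie and Zhang \cite{CHXZ} to get two-sided heat kernel bounds for such operators, and our basic kernel inequalities are variants of those in \cite[Section 2]{CHXZ}. Bounds up to constants do not determine the information. As observed in \cite{AJ12} for L\'evy processes, it depends on the point where the Gaussian density crosses the tail due to the jumps. We therefore need an asymptotic equivalent of the density that remains valid across this point, together with an expansion of its variation with the parameters.

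Section \ref{S:gen} contains the general theorem and Section \ref{S:sde} its application to \eqref{sde}. The density estimates are stated in Section \ref{S:dens}, and the remaining proofs are in Section \ref{S:proof}.

\medskip
We write $\lambda_n=\sqrt{\ln n}$, so that $r_n=\lambda_n/\sqrt n$. We set $\Delta_i^nX=X_{(i+1)/n}-X_{i/n}$ and $\E_i=\E(\cdot\,|\mathcal F_{i/n})$, and sums over $i$ run from $0$ to $n-1$. The centered Gaussian density with covariance $\Sigma$ is $g_\Sigma$. The letter $C$ stands for positive constants independent of $n$, and all estimates are meant for $n$ large. Stable convergence in law, written $\overset{\mathcal L_s}{\Longrightarrow}$, refers to $\sigma(X_t,t\le1)$, and $\mathcal N$ is a standard Gaussian variable or vector independent of $X$. A likelihood ratio is the density of the absolutely continuous part.

\section{LAMN Property for a diffusion with stable-like jumps}\label{S:gen}

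A triplet $(b,A,\nu)$ consists of a drift, a symmetric diffusion matrix and a non-negative jump density on $\R^d$, all Borel. Its generator is $\mathcal Lf=b\cdot\nabla f+\frac12\tr(A\nabla^2f)+\J[\nu]f$, where
$$
\J[\nu]f(x)=\int\bigl(f(x+u)-f(x)-u\cdot\nabla f(x)\one_{|u|\le1}\bigr)\nu(x,u)du.
$$
We only consider triplets whose martingale problem has exactly one solution for each starting point. This is automatic in our applications. Let $X$ be the canonical process, started at $x_0$, with the law $\PP$ given by a reference triplet $(b,A,\nu)$. We compare it with alternatives $(b_n,A_n,\nu_n)$. Fix $\gamma\in(0,1]$ and
$$
0<\alpha/2<\beta_1<\alpha<\beta_2<2,\qquad\beta_2>1.
$$

\noindent{\bf A1 (Reference model)}

(a) $b$ is bounded. $A$ is bounded, uniformly elliptic and $\gamma$-H\"older.

(b) $\nu(x,u)\le C(|u|^{-d-\alpha}+|u|^{-d-\beta_1})$ and
$$\lim_{u\to0}\,\sup_x\bigl||u|^{d+\alpha}\nu(x,u)-\kappa(x,u/|u|)\bigr|=0,$$
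where $\kappa$ is uniformly continuous and $1/C\le\kappa\le C$. We set $\nu_0(x,u)=\kappa(x,u/|u|)|u|^{-d-\alpha}$.

\medskip
\noindent{\bf A2 (Local alternatives)} Let
$$\dot b_n=b_n-b,\qquad\dot A_n=\sqrt n(A_n-A),\qquad\dot\nu_n(x,v)=r_n^{d+\alpha/2}(\nu_n-\nu)(x,r_nv).$$

(a) $\dot b_n\to0$ and $\dot A_n\to\dot A$ uniformly. The sup norms and the $\gamma$-H\"older constants of the $\dot A_n$ are bounded.

(b) $|\dot\nu_n(x,v)|\le C(|v|^{-d-\beta_1}+|v|^{-d-\beta_2})$. There is a function $\ell$ such that, for every compact set $K\subset\R^d\setminus\{0\}$, $\ell$ is uniformly continuous on $\R^d\times K$ and $\dot\nu_n\to\ell\nu_0$ uniformly on $\R^d\times K$.

\medskip
Thus the intensity of jumps of size $r_nv$ is multiplied by about $1+r_n^{\alpha/2}\ell(x,v)$. Set
$$
|y|_x^2=y^TA(x)^{-1}y,\qquad M_n=\sqrt{(2-\alpha)\ln n},\qquad D_n=\{y:|y|\le1/r_n\},
$$
$$
Q_n(x,y)=\frac{y^T(A^{-1}\dot AA^{-1})(x)y-\tr(A^{-1}\dot A)(x)}{2\sqrt n},\qquad\ell_n(x,y)=r_n^{\alpha/2}\ell(x,y/\lambda_n).
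$$
The approximate score of a rescaled increment $y$ is
\begin{equation}\label{sn}
s_n(x,y)=\bigl(Q_n(x,y)\one_{|y|_x\le M_n+1}+\ell_n(x,y)\one_{|y|_x>M_n+1}\bigr)\one_{D_n}(y),
\end{equation}
and we write $s_i^n=s_n(X_{i/n},\sqrt n\Delta_i^nX)$. The information is $V=\int_0^1\mathcal I(X_t)dt$, with
\begin{equation}\label{Ical}
\mathcal I(x)=\frac12\tr\bigl[(A^{-1}\dot A)^2(x)\bigr]+\int_{|v|_x^2>2-\alpha}\ell(x,v)^2\nu_0(x,v)dv.
\end{equation}
Away from $v=0$ we have $|\ell(x,v)|\le C|v|^{\alpha-\beta_1}$. Since $2\beta_1>\alpha$, the function $\mathcal I$ is bounded and continuous.

\begin{prop}\label{P:clt}
Under {\bf A1} and {\bf A2}, $\sum_i(s_i^n)^2\to V$ in probability and $\sum_i(s_i^n-\E_is_i^n)\overset{\mathcal L_s}{\Longrightarrow}V^{1/2}\mathcal N$.
\end{prop}

\begin{thm}\label{T:gen}
Assume {\bf A1} and {\bf A2}. Let $\Lambda_n$ be the likelihood ratio of $(b_n,A_n,\nu_n)$ against $(b,A,\nu)$, based on $(X_{i/n})_{0\le i\le n}$. Then
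$$
\ln\Lambda_n=\sum_i(s_i^n-\E_is_i^n)-\frac12V+o_{\PP}(1).
$$
\end{thm}

\begin{proof}
We use the classical passage from a one-step expansion to the likelihood ratio (see \cite{Jeg}), with Proposition \ref{P:dens} below as input. Let $p(x,\cdot)$ and $p^n(x,\cdot)$ be the densities of $\sqrt n(X_{1/n}-x)$ given $X_0=x$ in the two models. Then $\Lambda_n=\prod_i(1+\xi_i)$, where $\xi_i=(p^n/p)(X_{i/n},\sqrt n\Delta_i^nX)-1$. Write $\xi_i=s_i^n+e_i+e_i'$, with $e_i'=\xi_i\one_{\sqrt n\Delta_i^nX\notin D_n}$.

Parts (iii) and (iv) of Proposition \ref{P:dens} give $\sum_i\E e_i^2\to0$ and $\sum_i\E|e_i'|\to0$. Since $p>0$ on $D_n$, we also have $|\E_i\xi_i|\le\sup_x\int_{D_n^c}|p^n-p|=o(1/n)$. With Proposition \ref{P:clt} and $\sup|s_n|\to0$, it follows that
$$
\sum_i\xi_i=\sum_i(s_i^n-\E_is_i^n)+o_\PP(1),\qquad\sum_i\xi_i^2=V+o_\PP(1),\qquad\max_i|\xi_i|=o_\PP(1).
$$
A second order expansion of $\ln(1+\xi_i)$ ends the proof.
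\end{proof}

As a first application, take a real L\'evy process with variance parameter $\sigma^2>0$ and L\'evy density
$$
\sum_{k=1}^m\frac{\omega_k^+\one_{u>0}+\omega_k^-\one_{u<0}}{|u|^{1+\alpha_k}},\qquad2>\alpha_1>\dots>\alpha_m>\frac{\alpha_1}2,\quad\omega_k^\pm>0.
$$
Its drift may be any continuous function of the parameters. For $h=(h_0,(h_k,h_k^+,h_k^-)_{k\le m})$ and $r_{n,k}=r_n^{\alpha_k-\alpha_1/2}$, consider the local parameters
\begin{equation}\label{loc}
\sigma+\frac{h_0}{\sqrt n},\qquad\alpha_k+r_{n,k}h_k,\qquad\omega_k^\pm\bigl(1+r_{n,k}(h_k^\pm+h_k\ln r_n)\bigr).
\end{equation}

\begin{coro}\label{C:levy}
The LAN Property holds for the $3m+1$ parameters with the rate \eqref{loc}. The information is the positive definite quadratic form
$$
\frac{2h_0^2}{\sigma^2}+\sum_{\pm}\frac1{\omega_1^\pm}\int_{\sigma\sqrt{2-\alpha_1}}^\infty\Bigl(\sum_{k=1}^m\omega_k^\pm v^{-\alpha_k}(h_k^\pm-h_k\ln v)\Bigr)^2v^{\alpha_1-1}dv.
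$$
\end{coro}

\begin{rem}
Up to a bounded matrix with bounded inverse, \eqref{loc} is the normalization in the central limit theorem for the estimator of Mies \cite{Mies}. His rates are therefore optimal whenever all the $\omega_k^\pm$ are positive. The symmetric model with $m=1$ was settled in \cite{BC}.
\end{rem}

\section{Efficiency for a stochastic equation with locally stable noise}\label{S:sde}

We now observe $(X_{i/n})_{0\le i\le n}$, where $X$ solves \eqref{sde} and $B$, $L^\alpha$ are independent. Fix $\theta_0=(\sigma_0,\delta_0,\alpha_0)$ with $\delta_0>0$ and $\alpha_0\in(0,2)$. Let $c_\alpha=\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$, and let $S^\alpha$ be the symmetric stable process with L\'evy density $c_\alpha|z|^{-1-\alpha}$.

\medskip
\noindent{\bf H1 (Coefficients)} The functions $b$ and $c$ are locally Lipschitz. The functions $a$ and $\partial_\sigma a$ are locally Lipschitz in $(x,\sigma)$, for $\sigma$ near $\sigma_0$. Moreover $a>0$, $c>0$, and the solution does not explode under $\theta_0$.

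\medskip
\noindent{\bf H2 (Noise)} The L\'evy process $L^\alpha$ has no Gaussian part, zero drift for the truncation $z\one_{|z|\le1}$, and L\'evy density $c_\alpha\tau(z)|z|^{-1-\alpha}$. The function $\tau\ge0$ is bounded and Borel, and $\tau(z)=\tau_\pm+O(|z|^\rho)$ as $z\to0\pm$, where $\rho>\alpha_0/2$, $\tau_\pm>0$ and $\tau_++\tau_-=2$.

\medskip
A solution that explodes under some $\theta\ne\theta_0$ is sent to a cemetery point. The assumptions of \cite[Theorem 3.1]{BC} are stronger. They require $a\in\mathcal C^3$, $b,c\in\mathcal C^2$, bounded $a'(\cdot,\sigma_0)$, $b'$, $c'$, positive lower bounds on $a$ and $c$, an even $\tau$, and $\rho=1$.

In the following definitions, and in $u_n$ and $M_n$, everything is evaluated at $\theta_0$. Set
$$
\bar\kappa_0(x)=\frac{2c_\alpha}{\alpha(2-\alpha)^{\alpha/2}}\Bigl(\frac{\delta c(x)}{a(x)}\Bigr)^\alpha,\qquad
\bar\kappa_1(x)=\ln\frac{\delta c(x)}{a(x)\sqrt{2-\alpha}}+\frac{\partial_\alpha c_\alpha}{c_\alpha}-\frac1\alpha,
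$$
$$
I(x)=\begin{pmatrix}2(\partial_\sigma a/a)^2&0&0\\0&\frac{\alpha^2}{\delta^2}\bar\kappa_0&\frac\alpha\delta\bar\kappa_0\bar\kappa_1\\0&\frac\alpha\delta\bar\kappa_0\bar\kappa_1&\bar\kappa_0(\bar\kappa_1^2+\alpha^{-2})\end{pmatrix}(x),\qquad\bar I=\int_0^1I(X_t)dt.
$$
This is the matrix $\overline I(\theta_0)$ of \cite{BC}. It is the almost sure limit of $I_n=\frac1n\sum_iI(X_{i/n})$, and it is invertible as soon as $\int_0^1\partial_\sigma a(X_t,\sigma_0)^2dt>0$. Next define
$$
S_n(x,y)=\begin{pmatrix}
n^{-1/2}\frac{\partial_\sigma a(x)}{a(x)}\bigl(\frac{y^2}{a(x)^2}-1\bigr)\one_{|y|\le a(x)(M_n+1)}\\[4pt]
r_n^{\alpha/2}\frac\alpha\delta\one_{|y|>a(x)(M_n+1)}\\[4pt]
r_n^{\alpha/2}\bigl(\frac{\partial_\alpha c_\alpha}{c_\alpha}-\ln\frac{|y|}{\delta c(x)\lambda_n}\bigr)\one_{|y|>a(x)(M_n+1)}
\end{pmatrix}\one_{D_n}(y),
$$
and put $S_i^n=S_n(X_{i/n},\sqrt n\Delta_i^nX)$ and $\Delta_n=\sum_i(S_i^n-\E_i^{\theta_0}S_i^n)$. The three coordinates of $\Delta_n$ are, after centering, a truncated realized variance, a count of exceedances and a Hill-type sum.

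\begin{thm}\label{T:sde}
Assume {\bf H1} and {\bf H2}, and let $h_n\to h$ in $\R^3$. Let $\Lambda_n$ be the likelihood ratio of $\theta_0+u_nh_n$ against $\theta_0$. Then, under $\PP^{\theta_0}$,
$$
\ln\Lambda_n=h^T\Delta_n-\frac12h^TI_nh+o_\PP(1),\qquad\Delta_n\overset{\mathcal L_s}{\Longrightarrow}\bar I^{1/2}\mathcal N.
$$
\end{thm}

The convolution and minimax theorems for LAMN models (\cite{Jeg}, \cite[Chapter 7]{Hop}) now give the following bounds. Recall that $T_n$ is regular if the limit law of $(u_n^{-1}(T_n-\theta_0)-h,I_n)$ under $\theta_0+u_nh$ exists and does not depend on $h$.

\begin{coro}\label{C:bounds}
Assume {\bf H1}, {\bf H2} and that $\bar I$ is almost surely invertible. If $T_n$ is regular, the limit law of $u_n^{-1}(T_n-\theta_0)$ is that of $\bar I^{-1/2}\mathcal N+R$, with $R$ and $\mathcal N$ independent given $\bar I$. For arbitrary estimators $T_n$, and any bounded continuous even loss $l\ge0$ with convex sublevel sets,
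\begin{equation}\label{minimax}
\lim_{K\to\infty}\liminf_{n\to\infty}\sup_{|h|\le K}\E^{\theta_0+u_nh}\,l\bigl(u_n^{-1}(T_n-\theta_0)-h\bigr)\ge\E\,l(\bar I^{-1/2}\mathcal N).
\end{equation}
\end{coro}

Let $\bar p_\theta(x,\cdot)$ be the density of $\sqrt n(a(x,\sigma)B_{1/n}+\delta c(x)S^\alpha_{1/n})$. The estimator $\hat\theta_n$ of \cite[Theorem 3.1]{BC} is a root of the quasi-score
$$\tilde G_n(\theta)=\sum_i\nabla_\theta\ln\bar p_\theta(X_{i/n},\sqrt n\Delta_i^nX).$$
That theorem states that $u_n^{-1}(\hat\theta_n-\theta_0)$ converges in law to $\bar I^{-1/2}\mathcal N$ under $\theta_0$, which is exactly the bound above. The next result shows that the bound is also attained under local alternatives.

\begin{thm}\label{T:eff}
Under the assumptions of \cite[Theorem 3.1]{BC}, with $\bar I$ almost surely invertible,
$$
u_n^{-1}(\hat\theta_n-\theta_0)=\bar I^{-1}\Delta_n+o_\PP(1).
$$
The estimator $\hat\theta_n$ is regular, has $R=0$, and gives equality in \eqref{minimax}.
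\end{thm}

\begin{rem}
Taking $b=0$, $a=\sigma$ and $c=\tau=1$ in Theorem \ref{T:sde} gives the LAN Property of \cite[Theorem 2.1]{BC}, in its form along sequences $h_n\to h$. Theorem \ref{T:eff} is the only statement whose proof uses results of \cite{BC}, and we do not claim it under {\bf H1} and {\bf H2} alone. The positivity of $\kappa$ and $\tau_\pm$ is used in the proofs, so one-sided jumps are not covered.
\end{rem}

\section{Asymptotic expansion of the transition density}\label{S:dens}

We return to the setting of Section \ref{S:gen}, with one addition needed for Theorem \ref{T:eff}. The alternative may depend on a number $\varepsilon\in(0,1]$. We then divide $\dot b_n$, $\dot A_n$ and $\dot\nu_n$ by $\varepsilon$ in their definitions, and require {\bf A2} uniformly in $\varepsilon$. In Section \ref{S:gen}, $\varepsilon=1$. If $f$ is an object attached to the reference model, $f^n$ is its counterpart for the alternative, and
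$$\partial f=(f^n-f)/\varepsilon.$$

The starting point $x$ is fixed and omitted from the notation. All constants and $o(\cdot)$ terms depend only on the constants, moduli of continuity and speeds of convergence in {\bf A1} and {\bf A2}. In particular, they are uniform in $x$ and $\varepsilon$.

\subsection{Rescaling and auxiliary kernels}

Set
$$
w_n=n^{\alpha/2-1}=e^{-M_n^2/2},\qquad q_n=\sqrt{w_n/n},\qquad\chi=\tfrac12\min(\gamma,1-\beta_2/2),\qquad\eta=\chi/4.
$$
Then $\chi<1/4$, $q_n\lambda_n^2\le w_n\le n^{-2\chi}$ and $nw_nr_n^\alpha=\lambda_n^\alpha$. The process $Y_s=\sqrt n(X_{s/n}-x)$, $s\in[0,1]$, has the triplet
$$
\tilde A(z)=A(x+z/\sqrt n),\qquad\tilde\nu(z,u)=n^{-1-d/2}\nu(x+z/\sqrt n,u/\sqrt n),
$$
$$
\tilde b(z)=n^{-1/2}b(x+z/\sqrt n)-\int_{1<|u|\le\sqrt n}u\,\tilde\nu(z,u)du.
$$
We denote by $p$ the density of $Y_1$. The parametrix is $Z_s(z,y)=g_{s\tilde A(y)}(y-z)$, and we abbreviate $Z_s(y)=Z_s(0,y)$. Operators always act on the variable $z$. For a function $f_s(y)$ and a kernel $K_s(z,y)$, let
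$$
(f\otimes K)_t(y)=\int_0^t\!\!\int f_s(z)K_{t-s}(z,y)\,dz\,ds.
$$
The one-jump term associated with a signed jump density $\mu$ is $T[\mu]=(Z\otimes\J[\mu]Z)_1$.

We use the majorants
$$
\pi_s^\beta(y)=\frac{s^{\beta/2}}{(\sqrt s+|y|)^{d+\beta}},\qquad\Pi_s^0=\pi_s^\alpha+n^{-(\alpha-\beta_1)/2}\pi_s^{\beta_1},
$$
$$
\bar Z_s(z,y)=g_{s(1+\eta/2)\tilde A(y)}(y-z),\qquad G_s=g_{s(1+\eta)A(x)}+n^{-2}\pi_s^\alpha.
$$
Let $\Pi$ be either $\Pi^0$ or $\pi^{\beta_1}$. We write $f\prec(a_1,a_2)$ and $K\prec(a_1,a_2)$ if, for all $s\in(0,1]$ and all $z,y$,
$$
|f_s(y)|\le a_1G_s(y)+a_2\Pi_s(y),\qquad|K_s(z,y)|\le s^{\chi-1}\bigl(a_1\bar Z_s(z,y)+a_2\Pi_s(y-z)\bigr).
$$
The first lemma shows that the nearly sharp Gaussian variance in $G$ is preserved by convolution.

\begin{lem}\label{L:ker}
(i) If $f\prec(a_1,a_2)$ and $K\prec(a_1',a_2')$, then $f\otimes K\prec C(a_1a_1',\,a_1a_2'+a_2a_1'+a_2a_2')$.

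(ii) $Z_s(y)+\sqrt n|\partial Z_s(y)|\le CG_s(y)$.

(iii) If $|\mu(z,u)|\le|u|^{-d-\beta}$ with $\beta\in\{\beta_1,\alpha,\beta_2\}$, then
$$|\J[\mu]Z_s(z,y)|+\sqrt n|\J[\mu]\partial Z_s(z,y)|\le Cs^{\chi-1}\pi_s^\beta(y-z).$$
\end{lem}

\subsection{First order terms}

Both $p$ and $\partial p$ reduce to a Gaussian term and a one-jump term.

\begin{lem}\label{L:par}
The densities $p$ and $p^n$ exist, and
\begin{align*}
|p-Z_1-T[\tilde\nu]|&\le Cn^{-\chi}(G_1+w_n\Pi_1^0),&|T[\tilde\nu]|&\le Cw_n\Pi_1^0,\\
|\partial p-\partial Z_1-T[\partial\tilde\nu]|&\le o(n^{-1/2})G_1+o(q_n)\pi_1^{\beta_1},&|T[\partial\tilde\nu]|&\le Cq_n\lambda_n^2\pi_1^{\beta_1}.
\end{align*}
\end{lem}

Far from the origin, the one-jump term is a local average of the jump density.

\begin{lem}\label{L:jump}
For $|y|\ge9$ there is a positive measure $m_y$, carried by $\{(z,u):|z|\le\sqrt{|y|},\ |u-y|\le2\sqrt{|y|}\}$ and of mass $1+O(n^{-\gamma/2}+e^{-|y|/C})$, with the following property. If $|\mu(z,u)|\le N(|u|^{-d-\beta_1}+|u|^{-d-\beta_2})$, then
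$$
\Bigl|T[\mu](y)-\int\mu\,dm_y\Bigr|\le CNe^{-|y|/C}.
$$
\end{lem}

These lemmas lead to the main estimate. Put $\phi=g_{A(x)}$ and $j(y)=w_n\nu_0(x,y)\one_{|y|_x>M_n/2}$.

\begin{prop}\label{P:dens}
(i) $p=(\phi+j)(1+o(1))$, uniformly on $D_n$.

(ii) $\sup|s_n|\to0$ and $n\int s_n^2\,p\to\mathcal I(x)$.

(iii) $n\int_{D_n}(\partial p-s_np)^2/p\to0$.

(iv) For $y\notin D_n$, $p(y)\le Cw_n|y|^{-d-\alpha}(r_n|y|)^{\alpha-\beta_1}$. Moreover
$$n\int_{D_n^c}|\partial p(y)|(r_n|y|)^{\alpha-\beta_1}dy\to0.$$
\end{prop}

\section{Proofs}\label{S:proof}

\subsection{LAMN Property}

\subsubsection{Proof of Proposition \ref{P:clt}}

By Proposition \ref{P:dens} (ii) and the convergence of Riemann sums, $\sum_{i<nt}\E_i(s_i^n)^2\to\int_0^t\mathcal I(X_s)ds$ and $\sum_i\E(s_i^n)^4\to0$. This gives the first claim, and also Lindeberg's condition for $\zeta_i=s_i^n-\E_is_i^n$.

Since $\int j+\int_{|y|_x>M_n}\phi\to0$, Proposition \ref{P:dens} (i), (ii) and the Cauchy--Schwarz inequality give, for any bounded function $\psi$ and uniformly in $x$,
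\begin{equation}\label{psi}
\sqrt n\int s_n\psi\,p=\sqrt n\int Q_n\psi\,\phi+o(1).
\end{equation}
The integral on the right vanishes if $\psi=1$ or if $\psi$ is odd. The first case shows that $\sum_i(\E_is_i^n)^2\to0$. By Jacod's stable limit theorem \cite[Theorem IX.7.28]{JS}, it remains to prove that
\begin{equation}\label{orth}
\sum_i\E\bigl|\E_i(\zeta_i\Delta_i^nN)\bigr|\to0
\end{equation}
for every square integrable martingale $N$.

The left side is at most $C\|N_1-N_0\|_{L^2}$, so a total family of martingales is enough. Uniqueness in the martingale problem implies the representation property \cite[Theorem III.4.29]{JS}. Hence we may consider only two cases.

In the first case, $N$ is the compensated jump integral of a bounded predictable function that vanishes for small jump sizes. Then $\E|\Delta_i^nN|\le C/n$, and \eqref{orth} follows from $\sup|s_n|\to0$.

In the second case, $N$ is the integral of a bounded step process, with deterministic steps, against the continuous martingale part $X^c$. The finitely many sampling intervals that contain a step contribute $O(1/n)$. For the others, set $Y=\sqrt n\Delta_i^nX$ and $Y^c=\sqrt n\Delta_i^nX^c$. It suffices to show that $\sqrt n\,\E_i(s_i^nY^c)\to0$ uniformly. We have $\E_i|Y^c|^4\le C$ and, by \eqref{bd1} and \eqref{bd3} below,
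$$
\E_i(|Y-Y^c|\wedge1)\le\|\tilde b\|_\infty+\sup_z\Bigl(\int_{|u|\le1}|u|^2\tilde\nu(z,u)du\Bigr)^{1/2}+\sup_z\int_{|u|>1}\tilde\nu(z,u)du=o(1).
$$
Let $\psi_K$ be the projection on the centered ball of radius $K$. Then $\E_i|Y^c-\psi_K(Y)|^2\le C/K^2+o(1)$. Since $\psi_K$ is odd, \eqref{psi} yields $\sqrt n|\E_i(s_i^nY^c)|\le C/K+o(1)$, and we let $K\to\infty$. \qed

\subsubsection{Proof of Corollary \ref{C:levy}}

Assumption {\bf A1} holds with $\alpha=\alpha_1$, $\kappa(x,\pm1)=\omega_1^\pm$ and $\alpha_1/2<\beta_1<\alpha_m$. At $u=r_nv$, the logarithm of the ratio between the perturbed and the unperturbed $k$-th component equals
$$
r_{n,k}(h_k^\pm-h_k\ln|v|)+O(r_{n,k}^2\ln(n)^2),
$$
uniformly in $v$ and for bounded $h$. Here $\pm$ is the sign of $v$. The unperturbed component at $r_nv$, multiplied by $r_n^{1+\alpha_1/2}$, is $r_{n,k}^{-1}\omega_k^\pm|v|^{-1-\alpha_k}$. Using $|e^t-1|\le|t|e^{|t|}$, we obtain {\bf A2} along any sequence of local parameters converging to $h$, with
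$$
\dot A=2\sigma h_0,\qquad(\ell\nu_0)(v)=\sum_k\omega_k^\pm|v|^{-1-\alpha_k}(h_k^\pm-h_k\ln|v|).
$$
The score \eqref{sn} is linear in $h$. Theorem \ref{T:gen}, Proposition \ref{P:clt} and the Cram\'er--Wold device give the LAN Property, and \eqref{Ical} is the stated form. It is positive definite because the functions $v^{-\alpha_k}$ and $v^{-\alpha_k}\ln v$ are linearly independent on any half-line. \qed

\subsection{Stochastic equation}

\subsubsection{Proof of Theorem \ref{T:sde}}

Write $\theta_n=\theta_0+u_nh_n=(\sigma_n,\delta_n,\alpha_n)$ and $\theta_0=(\sigma,\delta,\alpha)$. In Steps 1 and 2 we assume that $b,c,a,\partial_\sigma a$ are bounded and Lipschitz, and that $a$ and $c$ are bounded away from zero.

\medskip
\noindent\underline{Step 1. Freezing the argument of $\tau$.}
As $\tau$ is only measurable, {\bf A2} may fail for $\theta_n$. We first replace the alternative by one that is close in total variation. The process $U^n=\delta_nL^{\alpha_n}$ has the L\'evy density $f_n$, which we compare with $f_n^*$:
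$$
f_n(z)=\frac{c_{\alpha_n}\delta_n^{\alpha_n}\tau(z/\delta_n)}{|z|^{1+\alpha_n}},\qquad f_n^*(z)=\frac{c_{\alpha_n}\delta_n^{\alpha_n}\tau(z/\delta)}{|z|^{1+\alpha_n}}.
$$
We have $H_n^2=\int(\sqrt{f_n}-\sqrt{f_n^*})^2\to0$. Indeed, the integrand is at most $C|z|^{2\rho-1-\alpha_n}$ near zero and $C|z|^{-1-\alpha_n}$ near infinity. On compact subsets of $\R\setminus\{0\}$ its integral tends to zero by continuity of dilations in $L^2$.

The Poisson measures on $[0,1]\times\R$ with intensities $dt\,f_n(z)dz$ and $dt\,f_n^*(z)dz$ have Hellinger affinity $e^{-H_n^2/2}$ (see Liese \cite{Liese}; a bound of this kind is also used in \cite{BC}). Their total variation distance is thus at most $H_n$. The process $U^n$ is obtained from the atoms $(s,z)$ of the first measure by
$$
U_t^n=\lim_{\epsilon\to0}\Bigl(\sum_{s\le t}z\one_{|z|>\epsilon}-t\int_{\epsilon<|z|\le\delta_n}zf_n(z)dz\Bigr).
$$
By Cauchy--Schwarz, $\int_{|z|\le\delta_n}|z||f_n^*-f_n|\le CH_n$. So the same formula, applied to the second measure, defines a L\'evy process $U^{*n}$. It has L\'evy density $f_n^*$ and a drift $d_n=O(H_n)$ for the truncation at $\delta_n$. The laws of $U^n$ and $U^{*n}$ are within $H_n$ in total variation.

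The same bound holds for the solutions of $dX=b(X)dt+a(X,\sigma_n)dB+c(X_-)dU$ driven by $U^n$ and $U^{*n}$, because it holds for their Euler schemes and passes to weak limits. Replacing $U^n$ by $U^{*n}$ therefore changes $\Lambda_n$ by at most $2H_n$ in $L^1(\PP^{\theta_0})$. As the claimed expansion of $\ln\Lambda_n$ is tight, it suffices to prove it for $U^{*n}$.

\medskip
\noindent\underline{Step 2. Bounded coefficients.}
The martingale problems are well posed, since the equations are Lipschitz \cite[Section III.2c]{JS}. The alternative has $A_n(x)=a(x,\sigma_n)^2$ and
$$
\nu_n(x,u)=\frac{c_{\alpha_n}(\delta_nc(x))^{\alpha_n}}{|u|^{1+\alpha_n}}\tau\Bigl(\frac u{\delta c(x)}\Bigr),
$$
$$
b_n(x)=b(x)+c(x)\Bigl(d_n+\int z(\one_{c(x)|z|\le1}-\one_{|z|\le\delta_n})f_n^*(z)dz\Bigr).
$$
The reference triplet corresponds to $h_n=0$. Assumption {\bf A1} holds with $\gamma=1$ and $\kappa(x,\pm1)=c_\alpha\tau_\pm(\delta c(x))^\alpha$. Assumption {\bf A2} (a) holds with $\dot A=2h_1a\partial_\sigma a$.

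By \eqref{un}, $\alpha_n-\alpha=r_n^{\alpha/2}h_{n,3}$ and
$$\alpha_n\ln(\delta_n/\delta)=r_n^{\alpha/2}\Bigl(\frac\alpha\delta h_{n,2}+h_{n,3}\ln r_n\Bigr)+O(r_n^\alpha\ln(n)^2).$$
The terms in $\ln r_n$ cancel at $u=r_nv$. Uniformly in $x$ and $v$, we get
\begin{equation}\label{ratio}
\nu_n(x,r_nv)=\nu(x,r_nv)\exp\bigl(r_n^{\alpha/2}(\ell_{h_n}(x,v)+o(1))\bigr),
\end{equation}
where
$$
\ell_h(x,v)=\frac\alpha\delta h_2+h_3\Bigl(\frac{\partial_\alpha c_\alpha}{c_\alpha}-\ln\frac{|v|}{\delta c(x)}\Bigr).
$$
With $|e^t-1|\le|t|e^{|t|}$, this gives {\bf A2} (b) for $\ell=\ell_h$ and any admissible $\beta_1,\beta_2$. The score \eqref{sn} is $h^TS_n$.

The measure $\nu_0(x,v)dv$ on $\{|v|>a(x)\sqrt{2-\alpha}\}$ has mass $\bar\kappa_0(x)$. Once it is normalized, $\ln(|v|/(a(x)\sqrt{2-\alpha}))$ is exponential with mean $1/\alpha$. Hence
$$
\mathcal I(x)=2h_1^2\Bigl(\frac{\partial_\sigma a}a\Bigr)^2+\bar\kappa_0\Bigl[\Bigl(\frac\alpha\delta h_2+\bar\kappa_1h_3\Bigr)^2+\frac{h_3^2}{\alpha^2}\Bigr]=h^TI(x)h.
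$$
Theorem \ref{T:gen}, Proposition \ref{P:clt} and the Cram\'er--Wold device prove the theorem in this case.

\medskip
\noindent\underline{Step 3. Localization.}
For $K>|x_0|+1$, let $X^K$ solve \eqref{sde} with the coefficients evaluated at $(-K)\vee x\wedge K$. Step 2 applies to $X^K$, and we mark the corresponding objects with $K$. For every $\theta$, $X=X^K$ up to $T_K=\inf\{t:|X_t^K|\ge K\}$. Let $\Omega_K=\{\sup_{t\le1}|X_t^K|<K-1\}$. By {\bf H1}, $\epsilon_K=\PP^{\theta_0}(\Omega_K^c)\to0$ as $K\to\infty$.

Apply Dynkin's formula to a smooth non-negative function that vanishes at $x$ and equals $1$ outside $(x-1,x+1)$. For $\theta$ near $\theta_0$ and any starting point $x$, this gives
\begin{equation}\label{exit}
\PP_x^\theta\Bigl(\sup_{t\le1/n}|X_t^K-x|\ge1\Bigr)\le C_K/n.
\end{equation}
So the one-step laws of $X$ and $X^K$ from $|x|\le K-1$ are within $C_K/n$ in total variation. On $\Omega_K$ we deduce $I_n=I_n^K$ and $|\Delta_n-\Delta_n^K|\le C_K\sup_{|x|\le K,\,y}|S_n(x,y)|\to0$. The stable convergence of $\Delta_n$ follows.

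Let $O_n=\{\max_{i\le n}|X^K_{i/n}|<K-1\}$, which contains $\Omega_K$. The stable limit of $\Lambda_n^K$ has conditional mean one given $X^K$. By Fatou's lemma,
$$
\liminf_n\PP^{\theta_n}(O_n)\ge\liminf_n\E^{\theta_0}(\Lambda_n^K\one_{\Omega_K})\ge1-\epsilon_K.
$$
The strong Markov property at $T_K$ and \eqref{exit} give $\PP^{\theta_n}(O_n,\,T_K\le1)\le C_K/n$. Under both $\theta_0$ and $\theta_n$, the laws of the samples of $X$ and $X^K$ are therefore within $\epsilon_K+o(1)$ in total variation.

Denote the densities of these four laws by $\varphi_0,\varphi_0^K,\varphi_n,\varphi_n^K$, for a common dominating measure. Where $\varphi_0^K>0$ and $\Lambda_n^K\le R$, we have
$$\varphi_0|\Lambda_n-\Lambda_n^K|\le|\varphi_n-\varphi_n^K|+R|\varphi_0-\varphi_0^K|.$$
Thus, for $t>0$,
$$
\limsup_n\PP^{\theta_0}(|\Lambda_n-\Lambda_n^K|>t)\le\epsilon_K+\frac1R+\frac{2(1+R)\epsilon_K}t.
$$
Letting $K\to\infty$ and then $R\to\infty$, we get $\Lambda_n-\exp(h^T\Delta_n-\frac12h^TI_nh)\to0$ in probability. The exponent is tight, so we may take logarithms. \qed

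\subsubsection{Proof of Theorem \ref{T:eff}}

Fix $h\in\R^3$. Let $F(x,y)=h^Tu_n^T\nabla_\theta\ln\bar p_{\theta_0}(x,y)$ and $F_i=F(X_{i/n},\sqrt n\Delta_i^nX)$. We use two facts established in \cite{BC}.
\begin{itemize}
\item[(B1)] The sequence $u_n^{-1}(\hat\theta_n-\theta_0)$ is tight. For every $R$, $u_n^T\nabla_\theta\tilde G_n(\theta)u_n\to-\bar I$ in probability, uniformly on $\{|u_n^{-1}(\theta-\theta_0)|\le R\}$. See \cite[Theorem 3.1 and Section 5.2.1, part 2]{BC}.
\item[(B2)] If the coefficients and their derivatives are bounded and $\tau$ has compact support, then $\sum_i\E_iF_i\to0$ in probability. See \cite[Propositions 3.1, 3.2 and Section 5.2.1, part 1]{BC}.
\end{itemize}
By (B1) and Taylor's formula, $u_n^{-1}(\hat\theta_n-\theta_0)=\bar I^{-1}u_n^T\tilde G_n(\theta_0)+o_\PP(1)$. So we have to show
\begin{equation}\label{central}
\sum_iF_i-h^T\Delta_n\to0\quad\text{in probability}.
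\end{equation}

Modify the coefficients smoothly outside $[-K,K]$, making them constant in $x$ near $\pm\infty$, and replace $\tau$ by $\tau\one_{[-K,K]}$. The new process equals $X$ on $[0,1]$ with probability tending to one as $K\to\infty$. The one-step laws from $|x|\le K-1$ change by at most $C_K/n$. As in Step 3, it suffices to prove \eqref{central} for the new process, to which (B2) and Step 2 apply.

For each $x$, consider the L\'evy processes with constant triplets
$$\bigl(0,\ a(x,\sigma)^2,\ c_\alpha(\delta c(x))^\alpha|u|^{-1-\alpha}\bigr)$$
at $\theta_0$ and at $\theta_0+\varepsilon u_nh$. Formula \eqref{ratio} holds for them with an extra factor $\varepsilon$ in the exponent. Hence they satisfy the assumptions of Section \ref{S:dens}, uniformly in $x$ and $\varepsilon$. They have the same $\phi$, $j$ and $s_n=h^TS_n(x,\cdot)$ as the stochastic equation started at $x$.

Write $\bar p=\bar p_{\theta_0}(x,\cdot)$. As $\varepsilon\to0$, $\partial\bar p\to F\bar p$ pointwise. Proposition \ref{P:dens} (iii), (iv) and Fatou's lemma give, uniformly in $x$,
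$$
n\int_{D_n}(F-s_n)^2\bar p\to0,\qquad n\int_{D_n^c}|F|\,\bar p\,(r_n|y|)^{\alpha-\beta_1}dy\to0.
$$
Let $p$ be the true density of the rescaled increment. By Proposition \ref{P:dens} (i), $p\le2\bar p$ on $D_n$. Outside $D_n$, the tail of the stable density gives $\bar p\ge w_n|y|^{-1-\alpha}/C$, so $p\le C\bar p\,(r_n|y|)^{\alpha-\beta_1}$ by (iv). Therefore
$$
n\int_{D_n}(F-s_n)^2p\to0,\qquad n\int_{D_n^c}|F|\,p\to0.
$$
It follows that $\sum_i(F_i-\E_iF_i)-h^T\Delta_n\to0$ in $L^1$, and (B2) yields \eqref{central}.

By Theorem \ref{T:sde} and Le Cam's third lemma, $(u_n^{-1}(\hat\theta_n-\theta_0)-h_n,I_n)$ now converges in law to $(\bar I^{-1/2}\mathcal N,\bar I)$ under $\theta_0+u_nh_n$, for every convergent sequence $(h_n)$. This proves regularity, $R=0$, and equality in \eqref{minimax}. \qed

\subsection{Transition density}

We first record the size of the rescaled coefficients. The $\gamma$-H\"older constants of $\tilde A$ and $\sqrt n\,\partial\tilde A$ are at most $Cn^{-\gamma/2}$, and $|\partial\tilde A|\le Cn^{-1/2}$. For the jumps,
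\begin{align}
\tilde\nu(z,u)&\le Cw_n\bigl(|u|^{-d-\alpha}+n^{-(\alpha-\beta_1)/2}|u|^{-d-\beta_1}\bigr),\label{bd1}\\
\partial\tilde\nu(z,u)&=q_n\lambda_n^{-d-\alpha/2}\,\dot\nu_n(x+z/\sqrt n,u/\lambda_n).\label{bd2}
\end{align}
Hence $|\partial\tilde\nu|/(q_n\lambda_n^2)$, $\tilde\nu/w_n$ and $\tilde\nu^n/w_n$ are all at most $C(|u|^{-d-\beta_1}+|u|^{-d-\beta_2})$. From $\int_1^{\sqrt n}t^{-\beta}dt\le(1+n^{(1-\beta)/2})\ln n$ we get
\begin{equation}\label{bd3}
|\tilde b|\le Cn^{-\chi},\qquad\sqrt n|\partial\tilde b|\le o(1)+C\lambda_n^4\bigl(\sqrt{w_n}+n^{\alpha/4-\beta_1/2}\bigr)=o(1).
\end{equation}

\subsubsection{Proof of Lemma \ref{L:ker}}

One of $\sqrt s+|z|$ and $\sqrt t+|y-z|$ is at least $(\sqrt{s+t}+|y|)/2$, and the mass of $\pi_s^\beta$ does not depend on $s$. Splitting the convolution accordingly gives
\begin{equation}\label{conv}
\pi_s^\beta*\pi_t^{\beta'}\le C(\pi_{s+t}^\beta+\pi_{s+t}^{\beta'}).
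\end{equation}
Thus $\Pi_s*\Pi_t\le C\Pi_{s+t}$ for both choices of $\Pi$. Also $G_s\le C\pi_s^\alpha\le C\Pi_s$ and $\bar Z_t(z,y)\le C\pi_t^\alpha(y-z)$. Since $s^{\chi-1}$ is integrable, (i) reduces to $\int G_s(z)\bar Z_t(z,y)dz\le CG_{s+t}(y)$ for $s+t\le1$.

The term $n^{-2}\pi_s^\alpha$ of $G_s$ is handled by \eqref{conv}. The Gaussian term gives exactly $g_\Sigma(y)$, where
$$\Sigma=s(1+\eta)A(x)+t(1+\eta/2)\tilde A(y)$$
has eigenvalues of order $s+t$. If $|y|\le n^{1/4}$, then $\tilde A(y)=A(x)+o(1)$. So $\Sigma\le(s+t)(1+\eta)A(x)$ and $g_\Sigma(y)\le CG_{s+t}(y)$. If $|y|>n^{1/4}$, then $g_\Sigma(y)\le C|y|^{-8}\pi^\alpha_{s+t}(y)\le CG_{s+t}(y)$. This proves (i). The case $s=0$ shows that $\bar Z_t(0,y)\le CG_t(y)$.

The $k$-th space derivatives of $g_{s\Sigma}(y-z)$, and their derivatives in $\Sigma$, are products of $s^{-k/2}g_{s\Sigma}(y-z)$ with polynomials in $(y-z)/\sqrt s$. On the segment from $\tilde A(y)$ to $\tilde A^n(y)$ we have $\frac12\tilde A(y)\le\Sigma\le(1+\eta/4)\tilde A(y)$. For $k\le2$ it follows that
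\begin{equation}\label{gauss}
\Bigl(1+\frac{|y-z|}{\sqrt s}\Bigr)\bigl(|\nabla^kZ_s|+\sqrt n|\nabla^k\partial Z_s|\bigr)(z,y)\le Cs^{-k/2}\bar Z_s(z,y).
\end{equation}
This gives (ii).

For (iii), let $\varphi$ be $Z_s(\cdot,y)$ or $\sqrt n\,\partial Z_s(\cdot,y)$. Then $|\nabla^k\varphi(z)|\le Cs^{-k/2}\pi_s^\beta(y-z)$. A shift of $z$ by at most $\sqrt s$ changes this bound by a bounded factor. So, by Taylor's formula, the region $|u|\le\sqrt s$ contributes at most $Cs^{-\beta/2}\pi_s^\beta(y-z)$ to $\J[\mu]\varphi(z)$.

For $|u|>\sqrt s$ we have $|\mu(z,u)|\le Cs^{-\beta/2}\pi_s^\beta(u)$. The term $\varphi(z)$ then satisfies the same bound, and so does the term $\varphi(z+u)$, by \eqref{conv}. Finally, since $\beta_2>1$, the gradient term is at most
$$
Cs^{-1/2}\pi_s^\beta(y-z)\int_{\sqrt s}^1t^{-\beta_2}dt\le Cs^{-\beta_2/2}\pi_s^\beta(y-z).
$$
We conclude with $s^{-\beta/2}\le s^{-\beta_2/2}\le s^{\chi-1}$. \qed

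\subsubsection{Proof of Lemma \ref{L:par}}

\noindent\underline{Duhamel's formula.}
We identify the law of $Y$ by applying its generator $\tilde{\mathcal L}$ to the parametrix, in the spirit of Bass and Perkins \cite{BP}. We have $\Phi=(\tilde{\mathcal L}-\partial_s)Z=\Phi^c+\J[\tilde\nu]Z$, where
$$
\Phi^c_s(z,y)=\tfrac12\tr\bigl[(\tilde A(z)-\tilde A(y))\nabla^2Z_s(z,y)\bigr]+\tilde b(z)\cdot\nabla Z_s(z,y).
$$
A jump density bounded by a sum splits into pieces bounded by each term, so Lemma \ref{L:ker} (iii) applies to it. With $\Pi=\Pi^0$, we get from \eqref{bd1}, \eqref{bd3} and \eqref{gauss}
$$
\Phi^c\prec C(n^{-\chi},0),\qquad\J[\tilde\nu]Z\prec C(0,w_n).
$$
The mean value theorem in the covariance also gives
\begin{equation}\label{mass}
\int|Z_s(z,y)-g_{s\tilde A(z)}(y-z)|dy\le C(s/n)^{\gamma/2}.
\end{equation}

Let $\psi$ be continuous with compact support, and $\psi_s(z)=\int Z_s(z,y)\psi(y)dy$. This function is $\mathcal C^{1,2}$ with bounded derivatives for $s$ away from zero. By \eqref{mass}, $\psi_s\to\psi$ uniformly as $s\to0$. Apply It\^o's formula to $\psi_{t-s}(Y_s)$ on $[0,t-\epsilon]$, take expectations and let $\epsilon\to0$. We find that $Y_t$ has the density
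$$p_t(y)=Z_t(y)+\int_0^t\E\,\Phi_{t-s}(Y_s,y)ds.$$
In this proof, $p$ denotes the whole family $(p_t)_{t\le1}$, so that $p=Z+p\otimes\Phi$. The map $f\mapsto f\otimes\Phi$ has norm at most $Cn^{-\chi}<1$ for the norm $\sup_t\|f_t\|_{L^1}$. We may therefore take the version
$$
p=Z+\mathcal RZ,\qquad\mathcal Rf=f\otimes\Phi+(f\otimes\Phi)\otimes\Phi+\cdots.
$$

\noindent\underline{The density.}
If $f\prec(a_1,a_2)$, Lemma \ref{L:ker} (i) gives $f\otimes\Phi\prec C(n^{-\chi}a_1,\,w_na_1+n^{-\chi}a_2)$. By induction, the $k$-th term of $\mathcal Rf$ is $\prec C^kn^{-k\chi}(a_1,\,kn^\chi w_na_1+a_2)$. Summing over $k\ge1$,
\begin{equation}\label{res}
\mathcal Rf\prec C(n^{-\chi}a_1,\ w_na_1+n^{-\chi}a_2).
\end{equation}
In particular $p-Z$ and $Z\otimes\Phi$ are $\prec C(n^{-\chi},w_n)$, and $Z\otimes\J[\tilde\nu]Z\prec C(0,w_n)$. Moreover
$$
p-Z-Z\otimes\J[\tilde\nu]Z=Z\otimes\Phi^c+\mathcal R(Z\otimes\Phi)\prec Cn^{-\chi}(1,w_n).
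$$
This proves the first line of the lemma.

\medskip
\noindent\underline{The difference.}
Now take $\Pi=\pi^{\beta_1}$. The previous bounds remain true, since $\Pi^0\le2\pi^{\beta_1}$. As $\pi^{\beta_2}\le\pi^{\beta_1}$, we also have $\Phi^n\prec C(n^{-\chi},w_n)$. So Duhamel's formula and \eqref{res} hold for the alternative. Subtracting the two Duhamel formulas gives $\partial p=f+\partial p\otimes\Phi^n$, that is
$$
\partial p=f+\mathcal R^nf,\qquad f=\partial Z+p\otimes\partial\Phi.
$$
Here $\partial\Phi=\J[\partial\tilde\nu]Z+\Psi$, with
\begin{align*}
\Psi={}&\tfrac12\tr\bigl[(\partial\tilde A(z)-\partial\tilde A(y))\nabla^2Z\bigr]+\tfrac12\tr\bigl[(\tilde A^n(z)-\tilde A^n(y))\nabla^2\partial Z\bigr]\\
&+\partial\tilde b\cdot\nabla Z+\tilde b^n\cdot\nabla\partial Z+\J[\tilde\nu^n]\partial Z.
\end{align*}
By \eqref{bd2}, \eqref{bd3}, \eqref{gauss} and Lemma \ref{L:ker} (iii),
$$
\J[\partial\tilde\nu]Z\prec C(0,q_n\lambda_n^2),\qquad\Psi\prec\bigl(o(n^{-1/2}),\,Cn^{-1/2}w_n\bigr).
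$$
This gives the bound on $T[\partial\tilde\nu]$, and $f\prec C(n^{-1/2},q_n\lambda_n^2)$. Finally,
$$
\partial p-\partial Z-Z\otimes\J[\partial\tilde\nu]Z=p\otimes\Psi+(p-Z)\otimes\J[\partial\tilde\nu]Z+\mathcal R^nf.
$$
Each term on the right is $\prec\bigl(o(n^{-1/2}),\,Cn^{-1/2}w_n+Cn^{-\chi}\lambda_n^2q_n\bigr)$. Since $n^{-1/2}w_n=\sqrt{w_n}\,q_n$, the second entry is $o(q_n)$. \qed

\subsubsection{Proof of Lemma \ref{L:jump}}

Define
$$
m_y(dz,du)=\one_{|z|\le\sqrt{|y|}}\,\one_{|z+u-y|\le\sqrt{|y|}}\int_0^1Z_s(z)Z_{1-s}(z+u,y)ds\;dz\,du.
$$
Its mass is as stated, by \eqref{mass}, the identity $\int Z_{1-s}(z+u,y)du=1$ and Gaussian tail bounds. On its support $|u|>1$. For $s\le1$ and $k\le2$ we have
\begin{equation}\label{far}
|\nabla^kZ_s(z',y')|\le Ce^{-|y|/C}\quad\text{whenever }|z'-y'|\ge\sqrt{|y|}.
\end{equation}

Consider the integral defining $T[\mu](y)$. The region $|z|>\sqrt{|y|}$ contributes at most $CNe^{-|y|/C}$, by \eqref{far} for $Z_s(z)$ and Lemma \ref{L:ker} (iii) for the other factor. For $|z|\le\sqrt{|y|}$, \eqref{far} gives the same bound for three parts of $\J[\mu]Z_{1-s}(z,y)$:
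\begin{itemize}
\item the integral over $|u|\le1$, by Taylor's formula;
\item the term $Z_{1-s}(z,y)\int_{|u|>1}\mu(z,u)du$;
\item the integral of $Z_{1-s}(z+u,y)\mu(z,u)$ over $\{|u|>1,\ |z+u-y|>\sqrt{|y|}\}$.
\end{itemize}
What remains is exactly $\int\mu\,dm_y$. \qed

\subsubsection{Proof of Proposition \ref{P:dens}}

\noindent\underline{Comparison of the majorants.}
If $|y|_x\le2\lambda_n$, then $g_{(1+\eta)A(x)}/\phi\le e^{\eta|y|_x^2/2}\le n^{\chi/2}$. In this region $\tilde A(y)=A(x)+O(n^{-\gamma/2}\lambda_n)$ and $\sqrt n\,\partial\tilde A(y)=\dot A(x)+o(1)$. Differentiating the Gaussian density with respect to its covariance, we obtain
\begin{equation}\label{in}
Z_1=\phi(1+o(1)),\qquad\partial Z_1=\phi\bigl(Q_n+o(n^{-1/2})(1+|y|^2)\bigr)\qquad\text{for }|y|_x\le2\lambda_n.
\end{equation}
Since $1/(2+2\eta)>3/8$, Lemma \ref{L:ker} (ii) gives
\begin{equation}\label{out}
\phi+Z_1+\sqrt n(|Q_n|\phi+|\partial Z_1|)\le CG_1\le Cn^{-3/2}\pi_1^\alpha\qquad\text{for }|y|_x>2\lambda_n.
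\end{equation}
For $|y|_x\le M_n/2$ we have $\phi\ge w_n^{1/4}/C$. Hence $w_n\pi_1^\alpha\le C(\phi+j)$ everywhere, and therefore $G_1\le Cn^{\chi/2}(\phi+j)$. Finally, $\Pi_1^0\le C\pi_1^\alpha$ on $D_n$.

\medskip
\noindent\underline{Proof of (i).}
These comparisons and Lemma \ref{L:par} give $p=\phi+T[\tilde\nu]+o(\phi+j)$ on $D_n$. If $|y|_x\le M_n/2$, then $|T[\tilde\nu]|\le Cw_n=o(\phi)$.

Now let $y\in D_n$ with $|y|_x>M_n/2$. On the support of $m_y$, the quantities $|z|/\sqrt n$, $|u|/\sqrt n$ and $|u-y|/|y|$ tend to zero uniformly. By {\bf A1} (b), $\tilde\nu(z,u)=j(y)(1+o(1))$ there. Lemma \ref{L:jump} with $N=Cw_n$ gives $T[\tilde\nu]=j(1+o(1))$.

\medskip
\noindent\underline{Proof of (ii).}
We have $|Q_n|\le Cn^{-1/2}(1+|y|^2)$, and $|\ell_n|\le Cr_n^{\alpha/2}(|y|/\lambda_n)^{\alpha-\beta_1}$ for $|y|_x>M_n/2$. Thus
$$|s_n|\le C(n^{-1/2}\lambda_n^2+r_n^{\beta_1-\alpha/2})\to0.$$
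For $|y|_x>M_n+1$ we have $|y|_x^2-M_n^2\ge|y|_x$, so $\phi\le Cw_ne^{-|y|_x/2}$. Hence
\begin{equation}\label{tail}
n\int_{|y|_x>M_n+1}(Q_n^2+\ell_n^2)\phi\le C\lambda_n^\alpha\int_{|y|_x>M_n}|y|^4e^{-|y|_x/2}dy\to0.
\end{equation}
Also $n\int_{|y|_x\le M_n+1}Q_n^2\,j\le C\lambda_n^4w_n\to0$. With $y=\lambda_nv$ and $nw_nr_n^\alpha=\lambda_n^\alpha$, we get
$$
n\int s_n^2(\phi+j)=n\int Q_n^2\phi+\int_{|v|_x>\sqrt{2-\alpha}+1/\lambda_n,\ \lambda_nv\in D_n}\ell^2\nu_0\,dv+o(1).
$$
The first term equals $\frac12\tr[(A^{-1}\dot A)^2(x)]$, and the second tends to the integral in \eqref{Ical}. We conclude with (i).

\medskip
\noindent\underline{Proof of (iii).}
Let $\|f\|_*^2=n\int_{D_n}f^2/(\phi+j)$. By (i) and (ii), it suffices to show $\|\partial p-s_n(\phi+j)\|_*\to0$. We split this function into four terms.

The first term is $\partial p-\partial Z_1-T[\partial\tilde\nu]$. We have $\int G_1^2/(\phi+j)\le C$, because $\eta<1$. Moreover, since $nq_n^2=w_n$ and $2\beta_1>\alpha$,
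$$
\|q_n\pi_1^{\beta_1}\|_*^2\le C\int(\pi_1^{\beta_1})^2/\pi_1^\alpha\le C.
$$
By Lemma \ref{L:par}, the norm of the first term tends to zero.

The second term is $\partial Z_1-Q_n\phi$. Its norm tends to zero by \eqref{in} and \eqref{out}.

The third term is $T[\partial\tilde\nu]-\ell_nj$. The region $|y|_x\le M_n/2$ contributes at most $Cnq_n^2\lambda_n^4w_n^{-1/4}=C\lambda_n^4w_n^{3/4}$ to its squared norm. For $|v|_x>\frac12\sqrt{2-\alpha}$, set
$$
t_n(v)=q_n^{-1}\lambda_n^{d+\alpha/2}\,T[\partial\tilde\nu](\lambda_nv).
$$
Apply Lemma \ref{L:jump} with $N=Cq_n\lambda_n^2$, together with \eqref{bd2} and {\bf A2} (b). On the support of $m_{\lambda_nv}$ we have $|u/\lambda_n-v|\le2\sqrt{|v|/\lambda_n}$. We obtain $|t_n(v)|\le C|v|^{-d-\beta_1}$, and $t_n-\ell\nu_0\to0$ uniformly for bounded $v$. The contribution of the region $|y|_x>M_n/2$ is therefore at most
$$
n\int_{|y|_x>M_n/2}\frac{(T[\partial\tilde\nu]-\ell_nj)^2}{j}dy=\int_{|v|_x>\frac12\sqrt{2-\alpha}}\frac{(t_n-\ell\nu_0)^2}{\nu_0}dv\to0,
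$$
the last integrand being dominated by $C|v|^{-d+\alpha-2\beta_1}$.

The fourth term is $Q_n\phi+\ell_nj-s_n(\phi+j)$. In $D_n$ it equals $(Q_n-\ell_n)\phi$ for $|y|_x>M_n+1$, and this part is controlled by \eqref{tail}. For $|y|_x\le M_n+1$ it equals $(\ell_n-Q_n)j$, which is bounded in absolute value by $Cr_n^{\alpha/2}j$. If $|y|_x\le M_n-1$, then $\phi\ge w_ne^{M_n}/C$, so $j/\phi\le Ce^{-M_n}$. This part thus contributes at most
$$
Cnr_n^\alpha\Bigl(e^{-M_n}\int j+\int_{||y|_x-M_n|\le1}j\Bigr)\le C(e^{-M_n}+\lambda_n^{-1})\to0.
$$

\medskip
\noindent\underline{Proof of (iv).}
Outside $D_n$, Lemma \ref{L:par} and \eqref{out} give $p\le Cw_n\Pi_1^0$ and $|\partial p|\le Cq_n\lambda_n^2|y|^{-d-\beta_1}$. The bound on $p$ follows from $n^{-1/2}\le r_n$ and $r_n|y|\ge1$. Since $2\beta_1>\alpha$,
$$
n\int_{D_n^c}|\partial p(y)|(r_n|y|)^{\alpha-\beta_1}dy\le Cnq_n\lambda_n^2r_n^{\beta_1}=C\lambda_n^{2+\beta_1}n^{\alpha/4-\beta_1/2}\to0.
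$$
This completes the proof. \qed

\end{document}
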